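\documentclass[aps,amsmath,amssymb,10pt]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand*{\di}{\partial}
\newcommand*{\M}{M_\star}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\Ot}{\tilde O}
\newcommand*{\im}{\operatorname{Im}}
\newcommand*{\re}{\operatorname{Re}}
\newcommand*{\tr}{\operatorname{tr}}

\begin{document}
\title{Polymer wave propagation from the exact quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the nonlinear effective wave equation of a polymer quantized
scalar field from the Schr\"odinger equation of the underlying lattice
theory, with rigorous error bounds. For every analytic solution in the
hyperbolic range we construct quantum states that follow it. No
expansion in the amplitude is made, and planar waves are covered at
any time before they break. The expansion parameter is
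$g=4/(\M\epsilon)^4$, where $\M$ is the polymer scale and $\epsilon$
the lattice spacing, and the number of sites may be exponentially
large in a power of $1/g$. We also derive the leading quantum
correction to the equation, which slows waves even at zero amplitude.
Conversely, no state remains semi-classical unless $g$ is small, and
signals freeze if the lattice is removed at fixed $\M$. We end with an
estimate of the resulting constraint on $\M$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Loop quantum gravity suggests a representation for matter fields in
which only finite field translations exist \cite{qsd,als}. Hossain,
Husain and Seahra \cite{hhs} asked how such a ``polymer'' quantization
affects waves in flat spacetime. They evaluated the Hamiltonian of a
lattice scalar field in Gaussian product states, discarded the terms
that depend on the width of the states, and treated the result as a
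classical Hamiltonian. This gave
\be\label{hhs}
 \di_t^2\phi-\left[1-4\lambda^2(\di_t\phi)^2\right]^{1/2}\nabla^2\phi=0,
 \qquad \lambda=\M^{-2},
\ee
which they solved in powers of the amplitude. They found that the
corrections to planar waves accumulate with time, and estimated that
$\M$ exceeds about a TeV.

The effective Hamiltonian method was later applied to electromagnetic
pulses and compared with gamma ray bursts \cite{bonder}. Other work
has studied Fock-like states \cite{hk}, quantized each Fourier mode
separately \cite{propagator}, or recovered the free field from a
different polymer model in two dimensions \cite{lv}. To our knowledge
it has not been shown that any solution of the lattice Schr\"odinger
equation follows (\ref{hhs}) in a long wavelength limit.

There are two obstacles. The first is the number of degrees of
freedom. Classical limit theorems \cite{hepp} and their higher order
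versions \cite{hj,bpps,amz} approximate the state by a Gaussian times
a polynomial, at fixed dimension, at fixed cutoff or in a mean field
scaling. Here the non-Gaussian corrections grow with the number of
sites, and there is no mass gap in the linearized theory to localize
them. The second obstacle is that the polymer kinetic energy is a
periodic function of the momentum. It is not convex, and a moving
field can tunnel through its maxima. This has to be excluded at every
site for the whole duration of the wave.

Our purpose is to overcome both obstacles, and so to determine when
(\ref{hhs}) is a prediction of the quantum theory. We keep the
non-Gaussian terms in the exponent of the wave function, and estimate
them along contours in complex time. Several ingredients have
precedents. Sj\"ostrand \cite{sjostrand} used dimension independent
norms for WKB phases in static, non-degenerate wells. Complex time
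contours are familiar from adiabatic theory \cite{jkp}. Our treatment
of the Gaussian part adapts the Riccati construction of Hadamard
states \cite{junker,gw}.

In \S\ref{sec:quant} we define the model, state the main result and
prove it. We also show that it fails on lattices finer than the
polymer length. In \S\ref{sec:planar} we apply it to exact planar
waves. Observational consequences are estimated in \S\ref{sec:phen},
and \S\ref{sec:disc} lists what remains open. The linear estimates
used in the proof are derived in the Appendix.

\section{Quantization and the effective wave equation}\label{sec:quant}

\subsection{Polymer formalism}

Consider a periodic cubic lattice in $d$ space dimensions, with
spacing $\epsilon$ and side $\ell=N\epsilon$. With nearest neighbour
differences for the gradient, the Hamiltonian of \cite{hhs} is
\be
 \hat H=\epsilon^d\sum_x\left[\frac{\sin^2\lambda P_\phi(x)}{2\lambda^2}
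 +\frac12|\nabla_\epsilon\hat\phi(x)|^2\right],\qquad
 [\hat\phi(x),e^{i\lambda P_\phi(y)}]
 =-\frac{\lambda}{\epsilon^{d}}\,\delta_{xy}\,e^{i\lambda P_\phi(y)}.
\ee
We measure lengths in units of $\ell$, so the sites lie in the unit
torus $\mathbb T^d$, and define
\be
 \tau=\frac t\ell,\qquad p=2\lambda P_\phi,\qquad
 \hat\Phi=\frac{2\lambda\hat\phi}{\ell},\qquad
 g=\frac{4\lambda^2}{\epsilon^{d+1}},\qquad h=\frac gN .
\ee
For $d=3$ this gives $g=4/(\M\epsilon)^4$.

The Hamiltonian preserves each sector in which the eigenvalues of
$\hat\Phi_x$ lie in a fixed translate of $h\mathbb Z$. In such a
sector, states are quasi-periodic functions $\Psi(p)$ of the angles
$p_x\in[-\pi,\pi]$, and $\hat\Phi_x=ih\,\di/\di p_x$. The exact
dynamics is
\be\label{schr}
 ih\,\di_\tau\Psi=\mathsf H\Psi,\qquad
 \mathsf H=\tfrac12\hat\Phi\cdot L\hat\Phi+\sum_x(1-\cos p_x).
\ee
Here $-L$ is the lattice Laplacian with spacing $1/N$, and a dot
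denotes a sum over sites. In the same variables (\ref{hhs}) reads
\be\label{classical}
 \di_\tau\Phi=\sin P,\qquad \di_\tau P=\nabla^2\Phi,\qquad |P|<\pi/2 .
\ee

We write
\be
 \Lambda=\ln(1/h),\qquad \vartheta=g+N^{-2},\qquad
 I_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}
 \Big[\sum_j4\sin^2\frac{k_j}2\Big]^{1/2}.
\ee
Constants $C,c_0,\dots$ may depend on $d$, on the classical solution
and on the integer $J$ below, but not on $N$, $g$ or the sector. The
symbol $\Ot(X)$ denotes a quantity bounded by $C\Lambda^\nu X$ with a
numerical exponent $\nu$. The symbol $O(h^\infty)$ denotes one that is
$O(h^j)$ for every $j$. The mean fields of a state are
$\Phi_{\rm q}=\langle\hat\Phi_x\rangle$ and
$P_{\rm q}=\langle b(p_x)\rangle$, where $b$ is a smooth periodic
function with $b(p)=p$ for $|p|\le2$.

\medskip\noindent\textbf{Main result.}
\emph{Let $(\Phi,P)$ be a real analytic solution of (\ref{classical})
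on $[0,T]\times\mathbb T^d$, and fix $J\ge5$. Suppose that $N$ is
sufficiently large, $g\le1$, and}
\be\label{regime}
 \vartheta\le\Lambda^{-26}.
\ee
\emph{Then every sector contains a normalized solution $\Psi(\tau)$ of
(\ref{schr}) with the following properties, uniformly in $x$ and in
$\tau\in[0,T]$.}

\emph{(a) It lies within $O(h^J)$ in norm of the state (\ref{state})
below. That state vanishes unless $|p_x-P|\le\Lambda^{-10}$ at every
site.}

\emph{(b) The fields are sharply peaked on the classical solution:}
\be\label{sharp}
 \|(\hat\Phi_x-\Phi)\Psi\|+\|(e^{ip_x}-e^{iP})\Psi\|
 =\Ot(g^{1/2}+N^{-2}).
\ee
\emph{The left side is also $O(\Lambda^{-9})$, so it tends to zero
throughout the range (\ref{regime}).}

\emph{(c) The mean fields differ from $(\Phi,P)$ by $\Ot(\vartheta)$,
and they obey}
\be\label{corrected}
 \di_\tau\Phi_{\rm q}=\sin P_{\rm q}
 \left[1-\frac{gI_d}{4\sqrt{\cos P_{\rm q}}}\right]+\Ot(g^2+g/N),\qquad
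 \di_\tau P_{\rm q}=-L\Phi_{\rm q}+O(h^{J-2}).
\ee

Condition (\ref{regime}) holds at large $N$ if $g=N^{-\alpha}$ for any
$\alpha>0$. It also allows $N$ to be as large as a stretched
exponential, $\ln N\sim g^{-1/26}$. We have not tried to optimize the
exponent. The next three subsections give the proof.

\subsection{Semi-classical states}\label{sec:states}

To absorb the difference between $-L$ and $\nabla^2$, set
\be
 \bar p(\tau,x)=P(0,x)-\int_0^\tau L\Phi\,d\tau',\qquad
 \kappa=c^2=\cos\bar p,\qquad q=p-\bar p .
\ee
Then $\bar p-P$ and all its derivatives are $O(N^{-2})$, uniformly in a
complex neighbourhood of $[0,T]$. We seek a state of the form
\be\label{state}
 \Psi_{\rm sc}=\chi(q)\exp\frac ih\big[s_0(\tau)-\Phi\cdot q+S\big],
 \qquad S=\tfrac12q\cdot Aq+\Sigma,\qquad \Sigma=\sum_{n=1}^Ks_n[q].
\ee
Here $A$ is a symmetric matrix, $s_n$ is a symmetric tensor with $n$
site indices, and $s_n[q]$ is its contraction with $n$ copies of $q$.
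The cutoff $\chi$ is specified in \S\ref{sec:evolution}.

Acting on the exponential, $\mathsf H-ih\di_\tau$ multiplies it by
\be\label{residual}
 \mathcal R=\dot S+\tfrac12\nabla S\cdot L\nabla S
 -\tfrac{ih}2\tr(L\nabla^2S)+\tfrac12q\cdot\kappa q+W+{\rm const},
\ee
where from now on $\nabla=\di/\di q$, an overdot is $\di_\tau$, and
\be
 W=\sum_x\left[(\sin\bar p-\sin P)q_x+\sin\bar p\,(\sin q_x-q_x)
 +\kappa\,(1-\cos q_x-\tfrac12q_x^2)\right].
\ee
We choose $s_0$ to cancel all terms independent of $q$, and impose
\begin{align}
 \dot A+ALA+\kappa&=0,\label{riccati}\\
 \dot\Sigma+(LAq)\cdot\nabla\Sigma&=-\Pi_K\left[W
 +\tfrac12\nabla\Sigma\cdot L\nabla\Sigma
 -\tfrac{ih}2\tr(L\nabla^2\Sigma)\right].\label{hj}
\end{align}
The projector $\Pi_K$ keeps the degrees $1,\dots,K$ in $q$.

We solve these equations for complex time $z$ in the region
\be
 \Omega=\{z:\ 0\le\re z\le T,\ \ 0\le\im z\le\delta e^{-\beta\re z}\},
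\ee
starting from the corner $z_0=i\delta$. Any point of $\Omega$ is
reached by following the upper edge and then moving vertically down.
We call such a route a \emph{path}, and denote its arc length by $u$
and its tangent by $\zeta=dz/du$.

Near the real interval we have $\re\kappa\ge\kappa_0>0$ and
$|\im\kappa|\le C_0|\im z|$. Take $\beta>C_0/\kappa_0$ and $\delta$
small, both independent of $N$. Then on every path
\be\label{descent}
 -\im\zeta,\quad-\im(\zeta\kappa),\quad-\im(\zeta c)\ \ge\ c_0>0 .
\ee
For the first two quantities this follows from
$\zeta\propto1-i\beta\im z$ on the edge and $\zeta=-i$ on the vertical
part. The argument of $\zeta c$ is the mean of those of $\zeta$ and
$\zeta\kappa$, which gives the third.

For a tensor $f$, define
\be
 |f|=\max_j\max_{x_j}\sum_{x_i,\ i\ne j}|f(x_1,\dots,x_n)| .
\ee
For a matrix this is the largest row or column sum. The norm is
submultiplicative when two tensors are contracted on one index. It
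does not increase under a partial trace that leaves a free index.

Let $D=(1+L)^{1/2}$, so that $1\le D\le CN$. The matrices $D^{-1}$ and
$D^{-2}$ have non-negative entries and unit row sums. In the Appendix
we show that $|LD^{-1}|\le CN\Lambda$, and that (\ref{riccati}) has a
symmetric solution, holomorphic near $\Omega$, with two properties.
First, along any path the propagator defined by
$\di_u\G=-\zeta AL\G$ and $\G(u',u')=1$ satisfies
\be\label{prop}
 |\G(u,u')|\le C\Lambda,\qquad
 |D\G(u,u')|\le C\Lambda\min\Big(N,\frac1{u-u'}\Big),\qquad u\ge u'.
\ee
Second, at real times
\be\label{real}
 \im A\ge c_1D^{-1},\qquad |A|+|(\im A)^{-1}D^{-1}|\le C\Lambda,\qquad
 [(\im A)^{-1}]_{xx}=\frac{NI_d}{c(\tau,x)}+O(1).
\ee
The decay in (\ref{prop}) is the reason for using complex time. It
reduces the cost of each time integration to a power of $\Lambda$.

For a symmetric tensor at the point $u$ of a path, define
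\begin{align}
 \|f\|_0&=\sup_{u_1,\dots,u_n\ge u}
 |\G(u_1,u)\otimes\G(u_2,u)\otimes\dots\otimes\G(u_n,u)\,f|,\\
 \|f\|_1&=\sup_{u_2,\dots,u_n\ge u}
 |D\otimes\G(u_2,u)\otimes\dots\otimes\G(u_n,u)\,f| .
\end{align}
Let $f_n$ be the degree $n$ part of the right side of (\ref{hj}). With
$\Sigma(z_0)=0$, the equation is equivalent to
\be\label{duhamel}
 s_n(u)=\int_0^u\G(u,u')^{\otimes n}f_n(u')\,\zeta\,du'.
\ee
Use (\ref{prop}) on the first index and the composition law of $\G$ on
the others. This gives
\be
 \|s_n(u)\|_1\le C\Lambda^2\sup_{u'\le u}\|f_n(u')\|_0,
\ee
with $C$ independent of $n$.

Let $\sigma_n$ be the supremum of $\|s_n\|_1$ over all paths and
points, with $\sigma_n=0$ for $n>K$. There are three kinds of source
term.
\begin{itemize}
\item The coefficients of $W$ are diagonal tensors. Their norms
$\|\cdot\|_0$ are at most $w_1=C\Lambda\vartheta$, $w_2=0$, and
$w_n=(C\Lambda)^n/n!$ for $n\ge3$.
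\item In the quadratic term we write $L=D(1-D^{-2})D$ and attach one
$D$ to each factor.
\item In the trace we write $hL=(hLD^{-1})D$, where
$|hLD^{-1}|\le Cg\Lambda$.
\end{itemize}
Hence
\be\label{sources}
 \|f_n\|_0\le w_n+C\sum_{j+k=n+2}jk\,\sigma_j\sigma_k
 +Cg\Lambda(n+1)(n+2)\,\sigma_{n+2}.
\ee

Now choose
\be
 K=\lceil(J+d+1)\Lambda\rceil,\qquad \rho=\Lambda^{-10},\qquad
 \|\Sigma\|=\sum_n\rho^n\sigma_n .
\ee
The right side of (\ref{duhamel}) defines a map $\mathcal F$ on
polynomials whose coefficients are continuous on $\Omega$ and
holomorphic inside. By (\ref{sources}),
\be
 \|\mathcal F(\Sigma)\|\le C\Lambda^2\left[\Lambda\vartheta\rho
 +\Lambda^3\rho^3+K^2\rho^{-2}\|\Sigma\|\,(\|\Sigma\|+g\Lambda)\right].
\ee
Under (\ref{regime}), $\mathcal F$ therefore preserves a ball of radius
$C\Lambda^{-25}$. The same bilinear estimates show that its Lipschitz
constant on this ball is $O(1/\Lambda)$. Its fixed point solves
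(\ref{hj}) throughout $\Omega$, including the real interval, and
\be\label{Sigma}
 \|\Sigma\|\le C\Lambda^{-25}.
\ee
Finally, apply (\ref{sources}) with $n=1$ and then $n=2$. The terms
$\sigma_1\sigma_2$ and $\sigma_2^2$ can be absorbed because
$\Lambda^2\sigma_2=O(\Lambda^{-3})$. Since $\sigma_3$ and $\sigma_4$
are $\Ot(1)$, we obtain
\be\label{low}
 \sigma_1+\sigma_2=\Ot(\vartheta).
\ee

\subsection{Exact evolution}\label{sec:evolution}

We return to real time. Let $r=\rho/3$, and let $\E$ denote the
expectation in the probability measure proportional to
$e^{-2\im S/h}$ on the cube $\|q\|_\infty\le r$. The cutoff in
(\ref{state}) is $\chi=\prod_x\chi_0(q_x/r)$, where $0\le\chi_0\le1$ is
smooth, equals one on $[-\frac12,\frac12]$, and is supported in
$(-1,1)$. The cube lies inside the fundamental domain of the angles,
so $\Psi_{\rm sc}$ defines a state in every sector.

On the cube the row sums of $D\nabla^2\Sigma$ are at most
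$K^2\rho^{-2}\|\Sigma\|=O(\Lambda^{-3})$. The real symmetric matrix
$D^{1/2}(\im\nabla^2\Sigma)D^{1/2}$ is similar to
$D\im\nabla^2\Sigma$, so its operator norm obeys the same bound. With
(\ref{real}) this gives
\be
 \frac2h\,\nabla^2\im S\ge\frac{c_1}{h}D^{-1}\ge\frac{c_2}g .
\ee
The Brascamp--Lieb inequality \cite{bl} states that if a density
$e^{-F}$ on a convex set has $\nabla^2F\ge a>0$, then each coordinate
has variance at most $1/a$. It applies equally after multiplying the
density by $e^{\theta q_x}$. Writing $m=\E q$ and $y=q-m$, we therefore
have $\ln\E e^{\theta y_x}\le g\theta^2/2c_2$, and so
\be\label{tails}
 {\rm Prob}(|y_x|>a)\le2e^{-c_2a^2/2g},\qquad
 \E\|y\|_\infty^j=\Ot(g^{j/2})\quad(j\le6).
\ee

We must still locate the mean. Suppose for the moment that
$\|m\|_\infty\le r/4$. Since $r^2/g\ge\Lambda^6/9$, the region where
$\chi\ne1$ then has probability $O(h^\infty)$. Integrating by parts
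with a factor $\chi$ inserted gives, for $f=1$, $y_a$ or $y_ay_b$,
\be\label{ibp}
 \E[f\,(q+\Gamma)]=\frac h2(\im A)^{-1}\E\nabla f+O(h^\infty),\qquad
 \Gamma=(\im A)^{-1}\nabla\im\Sigma .
\ee
By (\ref{real}) and (\ref{Sigma}),
$|\Gamma_x|\le C\Lambda K\rho^{-1}\|\Sigma\|=O(\Lambda^{-13})$ on the
cube. The case $f=1$ then gives $\|m\|_\infty=O(\Lambda^{-13})$, which
is much smaller than $r/4$.

All of this remains true if $\Sigma$ is replaced by $\theta\Sigma$ with
$0\le\theta\le1$. The mean is continuous in $\theta$ and vanishes at
$\theta=0$, so it can never reach $r/4$. This justifies the
supposition. Moreover, (\ref{Sigma}) and (\ref{low}) give
$|\Gamma_x|\le\Ot(\vartheta)+C\Lambda^7\|q\|_\infty^2$. Inserting this
in (\ref{ibp}) and absorbing the term $C\Lambda^7\|m\|_\infty^2$, we
find
\be\label{mean}
 \|m\|_\infty=\Ot(\vartheta).
\ee

We can now compare with the exact evolution. The residual
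(\ref{residual}) consists of the terms of degree greater than $K$ in
$W$ and in $\frac12\nabla\Sigma\cdot L\nabla\Sigma$. On the cube it is
therefore bounded by
\be
 |\mathcal R|\le CN^d3^{-K}\left(\rho^3+K^2\rho^{-2}\|\Sigma\|^2\right)
 \le Ch^{J+1}.
\ee
The terms in which derivatives fall on $\chi$ have coefficients bounded
by a fixed power of $1/h$. They are supported in a region of
probability $O(h^\infty)$. Hence
\be
 \|(\mathsf H-ih\di_\tau)\Psi_{\rm sc}\|\le Ch^{J+1}\|\Psi_{\rm sc}\|.
\ee
Fix $s_0(0)$ so that $\|\Psi_{\rm sc}(0)\|=1$, and let $\Psi$ solve
(\ref{schr}) with the same initial value. Since $\mathsf H$ is
self-adjoint, Gr\"onwall's inequality gives
$\|\Psi_{\rm sc}\|=1+O(h^J)$. Duhamel's formula then gives
$\|\Psi-\Psi_{\rm sc}\|=O(h^J)$, which proves (a). In particular, the
probability of finding even one site over the barrier at a given time
is $O(h^{2J})$.

Expectation values of bounded functions of $p$ may now be computed with
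$\E$, up to $O(h^J)$. Equations (\ref{tails}) and (\ref{mean}) then
give the claims about $p_x$ in (b), and $P_{\rm q}-P=\Ot(\vartheta)$.
For the unbounded operator $\hat\Phi_x$ we use the exact Heisenberg
relation
\be\label{heis}
 \hat\Phi_x(\tau)=\hat\Phi_x(0)+\int_0^\tau\sin p_x(\tau')\,d\tau' .
\ee
At $\tau=0$ we have
$(\hat\Phi_x-\Phi)\Psi=-(\nabla S)_x\Psi+O(h^\infty)$. The function
$(\nabla S)_x=(Aq)_x+(\nabla\Sigma)_x$ has mean $\Ot(\vartheta)$ and
root mean square $\Ot(g^{1/2}+\vartheta)$, and it is $O(\Lambda^{-9})$
on the cube. Comparing (\ref{heis}) with (\ref{classical}) completes
(b), and shows that $\Phi_{\rm q}-\Phi=\Ot(\vartheta)$.

\subsection{Effective Hamiltonian}

It remains to derive (\ref{corrected}). Ehrenfest's theorem gives
\be
 \di_\tau\Phi_{\rm q}=\langle\sin p_x\rangle,\qquad
 \di_\tau P_{\rm q}=-\re\langle b'(p_x)(L\hat\Phi)_x\rangle .
\ee
By (a) and (b), $\|(1-b')\Psi\|=O(h^J)$ and
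$\|(L\hat\Phi)_x\Psi\|=O(N^2)$. This yields the second equation in
(\ref{corrected}).

For the first equation we need the second and third moments of $y$. By
(\ref{Sigma}), (\ref{low}) and (\ref{mean}), Taylor's formula takes the
form
\be
 \Gamma_x(q)=\Gamma_x(m)+\gamma_1[y]+\gamma_2[y,y]+\Ot(\|y\|_\infty^3).
\ee
The absolute coefficient sums of $\gamma_1$ and $\gamma_2$ are
$\Ot(\vartheta)$ and $\Ot(1)$ respectively. Also
$q+\Gamma=y+\Gamma-\E\Gamma+O(h^\infty)$. Taking $f=y_ay_b$ in
(\ref{ibp}), for which $\E\nabla f=0$, we get
\be
 \E[y_ay_by_x]=-\E[y_ay_b(\Gamma_x-\E\Gamma_x)]+O(h^\infty)
 =\Ot(g\vartheta).
\ee
It follows that $\E[y_x\Gamma_x]=\Ot(g\vartheta)$. Taking $f=y_x$ and
using (\ref{real}) then gives
\be\label{variance}
 \E y_x^2=\frac{gI_d}{2\sqrt{\cos P_{\rm q}}}+\Ot(g^2+g/N).
\ee
Expanding $\sin p_x$ about its mean argument, with a fourth order
remainder,
\be
 \langle\sin p_x\rangle=\sin P_{\rm q}\left(1-\tfrac12\E y_x^2\right)
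 +\Ot(g\vartheta).
\ee
This is the first equation in (\ref{corrected}), and the proof of the
main result is complete.

At long wavelengths, (\ref{corrected}) is generated by the Hamiltonian
density
\be\label{Heff}
 \mathcal H^{\rm eff}=1-\cos P+\tfrac12(\di_i\Phi)^2
 +\tfrac12gI_d\sqrt{\cos P}.
\ee
The last term is absent from \cite{hhs}. It is the zero-point energy of
the lattice modes, whose frequencies are rescaled by $\sqrt{\cos P}$ in
the presence of the wave.

\subsection{Fine lattices}\label{sec:fine}

One might hope to remove the new term by choosing narrower states, or
to take $\epsilon\to0$ at fixed $\M$. We now give two bounds that hold
for all states and limit these options.

Let $U_x=e^{ip_x}$ and $N\ge3$. Let $U_x(\tau)$ be the Heisenberg
operator, and let $U^0_x(\tau)=\exp i[p_x-\tau(L\hat\Phi)_x]$ be its
evolution under the gradient term alone. The operators $U_x^0(\tau)$
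and $U_y$ commute up to the phase $e^{\pm ih\tau L_{xy}}$. With
$s=N\tau=t/\epsilon$, Duhamel's formula gives
\be
 \|U_x(\tau)-U_x^0(\tau)\|\le\int_0^\tau\tau'\sum_y|L_{xy}|\,d\tau'=2ds^2 .
\ee
Every unit vector therefore satisfies
$\|[U_x(\tau),U_x]\Psi\|\ge2|\sin(dgs)|-4ds^2$.

Suppose that $\|(U_x-e^{i\theta})\Psi\|\le\Delta$ at both times $0$ and
$\tau$, with any two phases $\theta$. Then the same commutator norm is
at most $4\Delta$. Choose $s=g/2\pi$ if $dg^2\le\pi^2$, and
$s=\pi/2dg$ otherwise. In both cases $s\le1/2$, and we obtain
\be\label{nogo}
 \Delta\ge\tfrac14\min\left(1,\,dg^2/\pi^2\right).
\ee
Thus the left side of (\ref{sharp}) cannot tend to zero, for any choice
of states, unless $g\to0$.

At large $g$ signals also stop propagating. We use the Lieb--Robinson
argument \cite{lr}; see \cite{psh} for its use with commuting unbounded
terms. Let $B$ be a bounded local operator, and set
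$n_y(\tau)=\|[U_y(\tau),B]\|$. The operator $U_y^0$ involves only $y$
and its $2d$ neighbours. Differentiate the commutator of $B$ with the
Heisenberg evolution, for a time $\tau'$, of $U_y^0(\tau-\tau')$. The
Jacobi identity gives a norm preserving term and a remainder, so that
\be
 n_y(\tau)\le\|[U_y^0(\tau),B]\|+\frac2h\sum_{y'}\int_0^\tau n_{y'}\,d\tau',
\ee
where $y'$ runs over those $2d+1$ sites. The first term vanishes when
$y$ is at least two steps from the support of $B$. If $x$ is $R$ steps
away, iterating $R-1$ times gives
\be\label{LR}
 n_x\le2\|B\|\exp\left[\frac{2e(2d+1)}{g}\,\frac t\epsilon-R+1\right].
\ee
The signal speed is therefore at most $2e(2d+1)/g$. In three dimensions
this is less than $10(\M\epsilon)^4$, and it vanishes as $\epsilon\to0$.

To compare with the main result, take $d=3$ and
$\epsilon=\ell^{\,\theta}\M^{\theta-1}$, with $\M\ell\to\infty$. Then
(\ref{hhs}) is realized by quantum states, in the sense of
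(\ref{sharp}), for every $0<\theta<1$. It is not realized for any
$\theta\le0$.

\section{Non-perturbative planar solutions}\label{sec:planar}

The main result does not require a small amplitude, so it can be
applied to exact solutions. The simplest are the classical simple waves
of Riemann \cite{lax}. Let $P_0$ be analytic, periodic and
non-constant, with $|P_0|<\pi/2$, and set
\be\label{simple}
 P(\tau,x)=P_0(\xi),\qquad x=\xi+\tau\sqrt{\cos P_0(\xi)},\qquad
 \di_x\Phi={\rm const}-\int_0^P\sqrt{\cos p}\;dp .
\ee
The constant is fixed by the periodicity of $\Phi$. Differentiation
gives $\di_\tau P=\di_x^2\Phi$ and $\di_\tau\di_x\Phi=\di_x\sin P$.
Thus (\ref{classical}) holds for a suitable choice of the spatial mean
of $\Phi$.

By the implicit function theorem the solution is analytic until the
characteristics cross, at
\be
 T_*^{-1}=\max_\xi\left[-\di_\xi\sqrt{\cos P_0(\xi)}\right]>0 .
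\ee
The main result applies for every $T<T_*$. The quantum field therefore
reproduces the steepening of the wave up to any time short of breaking.

For a weak sinusoidal wave of physical amplitude $M$ and wavenumber
$k$, the amplitude of $P_0$ is $a=2Mk/\M^2$. The breaking time is then
\be
 t_*=\frac4{a^2k}\left[1+O(a^2)\right]\simeq\frac{\M^4}{M^2k^3}.
\ee
This is the ``coherence time'' at which the perturbation series of
\cite{hhs} ceases to be useful. Our result covers any fixed fraction of
it, including the stage at which the profile is strongly distorted.

\section{Phenomenological implications}\label{sec:phen}

\subsection{Speed of propagation}

The squared characteristic speed of (\ref{Heff}) is
$\di^2\mathcal H^{\rm eff}/\di P^2$. For $d=3$, to leading order in $g$
and in the amplitude, this gives
\be\label{speed}
 v=1-\frac{(\di_t\phi)^2+\rho_{\rm vac}}{\M^4},\qquad
 \rho_{\rm vac}=\frac{I_3}{2\epsilon^4}\simeq\frac{1.2}{\epsilon^4}.
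\ee
For a travelling wave, $(\di_t\phi)^2$ is its energy density. The
zero-point energy density therefore slows a wave in the same way as the
wave's own energy does, and it dominates whenever the latter is below
$\epsilon^{-4}$. This is a controlled example of the transfer of
Lorentz violation to low energies discussed in \cite{collins}.

\subsection{Astrophysical constraints}

The following is an order of magnitude estimate and not part of the
proof. As in \cite{hhs}, we use the scalar as a model for light. We
also assume that the lattice is physical, that gravitational waves
travel at unit speed, and that no counterterm is tuned to cancel
$\rho_{\rm vac}$. We extrapolate (\ref{speed}) beyond the range
certified by our constants.

The joint observation of GW170817 and its gamma ray burst gives
$1-v\lesssim7\times10^{-16}$ \cite{gw170817}. Hence
$\M\epsilon\gtrsim6\times10^3$. The lattice also lowers the group
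velocity by at least $k^2\epsilon^2/24$ at leading order. Gamma ray
timing limits a deficit $\frac32(k/E_2)^2$ to
$E_2>1.3\times10^{11}$~GeV \cite{fermi}, so that
$\epsilon^{-1}\gtrsim2\times10^{10}$~GeV. Together these give
\be
 \M\gtrsim10^{14}\ {\rm GeV},
\ee
about eleven orders of magnitude above the estimate of \cite{hhs}.

\section{Discussion}\label{sec:disc}

We have shown that the polymer wave equation (\ref{hhs}) describes
exact solutions of the lattice quantum theory, at finite amplitude and
in any dimension. The lattice must be fine compared with the wavelength
and coarse compared with the polymer length. The separation from the
polymer length need only grow like a power of the logarithm of the
number of sites, and (\ref{nogo}) shows that some separation is
necessary. The leading quantum correction is given by (\ref{Heff}).

The states used here are correlated between sites. We make no claim for
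the product states of \cite{hhs}, whose gradient energy diverges in the
limit of infinite width taken there.

Several questions remain. A tunnelling estimate suggests that
(\ref{regime}) could be relaxed until $g\ln N$ is of order one, but we
have not proved this. Our argument needs analytic solutions, and it
stops before the first shock, where lattice dispersion should become
important. It would also be interesting to extend it to the curved
backgrounds considered in \cite{hhs}.

\appendix

\section{Linear fluctuations in complex time}

Here we prove (\ref{prop}) and (\ref{real}). All bounds are uniform in
$N$ and in the path.

\emph{Symbols.} On the Fourier mode $e^{2\pi i\xi\cdot x}$, with
$\xi\in(\mathbb Z/N)^d$, the operator $D$ has eigenvalue
\be
 \langle\xi\rangle=\Big[1+4N^2\sum_j\sin^2(\pi\xi_j/N)\Big]^{1/2}
 \asymp1+|\xi| .
\ee
Let $H^a$ have the norm $\|v\|_{(a)}=\|D^av\|$. As in the calculus on
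the torus \cite{rt}, we say that an operator has \emph{order} $a$ if it
multiplies this mode by a symbol
$\sum_\eta e^{2\pi i\eta\cdot x}b_\eta(\xi)$ with
\be\label{symbol}
 |\Delta_\xi^\alpha b_\eta(\xi)|\le C_{\alpha j}
 \langle\eta\rangle^{-j}\langle\xi\rangle^{a-|\alpha|}.
\ee
Here $\Delta_\xi$ is a finite difference. Smooth functions of $x$ have
order $0$, $D^a$ has order $a$, and $D/N$ has order $0$. We need three
facts.

(i) In a product of operators, the factor $e^{2\pi i\eta\cdot x}$ on the
right shifts $\xi$ to $\xi+\eta$ on the left. Since
$\langle\xi+\eta\rangle^a\le C\langle\xi\rangle^a\langle\eta\rangle^{|a|}$,
orders add. The symbol of the product is the product of the symbols, up
to one order lower. In the same way, transposes and adjoints preserve
the order, and an operator of order $a$ maps $H^{a'+a}$ to $H^{a'}$.

(ii) An operator $B$ of order $0$ has bounded matrix entries, and
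$|B|\le C\ln N$. To see the latter, split $b_\eta$ smoothly into
$O(\ln N)$ pieces with $\langle\xi\rangle\sim2^j$. Summation by parts
bounds the kernel of each piece by
$CN^{-d}2^{jd}(1+2^j|x|)^{-d-1}$, whose sum over sites is bounded. The
sum over $\eta$ converges. In particular $|LD^{-1}|\le CN\Lambda$.

(iii) An operator whose Fourier matrix elements are
$O(\langle\xi\rangle^{-k}\langle\xi'\rangle^{-k})$ satisfies any given
finite set of the bounds (\ref{symbol}), if $k$ is large enough. This
includes bounded maps $H^{-k}\to H^k$.

Only finitely many of the bounds (\ref{symbol}) are used below, their
number depending on $d$. We understand ``order'' in this sense, and
take the integers $k$ and $n$ below large but fixed.

\emph{Approximate solution.} Write $R(B)=\dot B+BLB+\kappa$. For
$B=\frac i2(cD^{-1}+D^{-1}c)$, the residual $R$ has order $-1$. Suppose
that $R$ has order $-j$, with $j\ge1$, and add to $B$ the symmetric part
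of $\frac i2c^{-1}D^{-1}R$. By (i), the new residual has order $-j-1$.
After finitely many steps we have a symmetric holomorphic $B$ such that
$B-icD^{-1}$ has order $-2$ and $R$ has order $-k$.

Since $\im B\ge c_3D^{-1}-CD^{-2}$, we can choose a constant $C'$ so
that
\be
 A(z_0)=B(z_0)+iC'D^{-k}
\ee
has imaginary part at least $\frac12c_3D^{-1}$.

\emph{Exact solution.} Solve the linear system $\dot Q=LX$,
$\dot X=-\kappa Q$, with $Q(z_0)=1$ and $X(z_0)=A(z_0)$. For a vector
$v_0\ne0$, put $v=Qv_0$, $w=Xv_0$, and
\be
 \mathcal W=\im\langle v,w\rangle,\qquad
 \mathcal E=\|v\|_{(-1/2)}^2+\|w\|_{(1/2)}^2 .
\ee
Along a path, (\ref{descent}) and the Cauchy--Schwarz inequality give
\be
 \di_u\mathcal W\ge c_0\left(\langle w,Lw\rangle+\|v\|^2\right),\qquad
 \di_u\mathcal E\le C\left(\langle w,Lw\rangle+\|v\|^2+\mathcal E\right).
\ee
Initially $\mathcal E\le C\mathcal W$. By Gr\"onwall's inequality this
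persists, with a larger constant. Since
$\mathcal W\le\|v\|_{(-1/2)}\|w\|_{(1/2)}$, we conclude that
$\mathcal W\asymp\|v\|^2_{(-1/2)}$.

Thus $Q$ is invertible on $\Omega$, and $A=XQ^{-1}$ is a holomorphic
solution of (\ref{riccati}). It is symmetric because $Q^TX-X^TQ$ is
constant and initially zero. The lower bound on $\mathcal W$ says that
$\im A\ge c_1D^{-1}$. Because $\mathcal W$ increases, $Q(u')Q(u)^{-1}$
is bounded on $H^{-1/2}$ for $u'\le u$.

Next, $Y=(A-B)Q$ obeys
\be
 \dot Y=-BLY-RQ .
\ee
For each $a$, the operator $D^a\zeta BLD^{-a}$ equals
$D^{1/2}(i\zeta c)D^{1/2}$ plus an operator of order $0$. Also
$\re(i\zeta c)\ge c_0$. The forward propagator of $-\zeta BL$ is
therefore bounded on $H^a$. Duhamel's formula now shows that
$A-B=YQ^{-1}$ is bounded from $H^{-1/2}$ to $H^{k-1/2}$.

Since $A-B$ is symmetric, we may take the geometric mean of the bounds
on a matrix element and on its transpose. The Fourier matrix elements
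are thus $O(\langle\xi\rangle^{-k/2}\langle\xi'\rangle^{-k/2})$. By
(iii), $A-icD^{-1}$ has order $-2$. The energy estimate just used then
shows that $\G$ is also bounded on the spaces $H^a$ that we need.

\emph{Propagator.} Let $\G_0(u,u')$ have the symbol
\be
 \exp\Big[-i\langle\xi\rangle\int_{u'}^u\zeta\,c\,du''\Big].
\ee
By (\ref{descent}), $(u-u')^j\G_0$ has order $-j$ for every $j\ge0$.
The same is true of $F=\di_u\G_0+\zeta AL\G_0$, because the leading
symbols cancel. Let $*$ denote composition integrated over the
intermediate time. Duhamel's formula $\G=\G_0-\G*F$ iterates to
\be
 \G=\sum_{j<n}(-1)^j\G_0*F^{*j}+(-1)^n\G*F^{*n}.
\ee
Both $\G_0$ and $F$ have order $-1/2$, with bounds
$C(u-u')^{-1/2}$ that are integrable in time. Each term of the sum with
$j\ge1$ therefore has order $-1$, uniformly in $u$ and $u'$. The last
term maps $H^{-n/4}$ to $H^{n/4}$, so it has order $-1$ by (iii).

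Thus $D(\G-\G_0)$ has order $0$. So do $\G_0$, $(u-u')D\G_0$ and
$D\G_0/N$. Applying (ii) gives (\ref{prop}).

\emph{Covariance.} At real times, $Z=D^{1/2}(\im A)D^{1/2}$ equals $c$
plus an operator of order $-1$, and $Z\ge c_1$. The operators
$R_1=1-c^{-1}Z$ and $R_2=1-Zc^{-1}$ have order $-1$, and
$R_1Z^{-1}=Z^{-1}R_2$. Hence
\be
 Z^{-1}=\sum_{j<2n}R_1^{\,j}c^{-1}+R_1^{\,n}Z^{-1}R_2^{\,n}.
\ee
The last term maps $H^{-n}$ to $H^n$. By (i) and (iii),
$(\im A)^{-1}-c^{-1}D$ has order $0$. Finally,
$D_{xx}=N^{-d}\sum_\xi\langle\xi\rangle=NI_d+O(1)$, since the integrand
of $I_d$ is Lipschitz. Together with (ii), this proves (\ref{real}).

\begin{thebibliography}{99}

\bibitem{qsd} T.~Thiemann, Class. Quant. Grav. {\bf 15}, 1281 (1998).

\bibitem{als} A.~Ashtekar, J.~Lewandowski and H.~Sahlmann, Class.
Quant. Grav. {\bf 20}, L11 (2003).

\bibitem{hhs} G.~M.~Hossain, V.~Husain and S.~S.~Seahra, Phys. Rev. D
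{\bf 80}, 044018 (2009) [arXiv:0906.4046].

\bibitem{bonder} Y.~Bonder, A.~Garcia-Chung and S.~Rastgoo, Phys. Rev.
D {\bf 96}, 106021 (2017) [arXiv:1704.08750].

\bibitem{hk} V.~Husain and A.~Kreienbuehl, Phys. Rev. D {\bf 81},
084043 (2010) [arXiv:1002.0138].

\bibitem{propagator} G.~M.~Hossain, V.~Husain and S.~S.~Seahra, Phys.
Rev. D {\bf 82}, 124032 (2010) [arXiv:1007.5500].

\bibitem{lv} A.~Laddha and M.~Varadarajan, Class. Quant. Grav.
{\bf 27}, 175010 (2010) [arXiv:1001.3505].

\bibitem{hepp} K.~Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).

\bibitem{hj} G.~A.~Hagedorn and A.~Joye, Commun. Math. Phys. {\bf 207},
439 (1999).

\bibitem{bpps} L.~Bo{\ss}mann, S.~Petrat, P.~Pickl and A.~Soffer,
``Beyond Bogoliubov dynamics,'' arXiv:1912.11004.

\bibitem{amz} Z.~Ammari, J.~Malartre and M.~Zerzeri, ``Higher-order
approximation of coherent state dynamics in self-interacting quantum
field theories,'' arXiv:2603.06026.

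\bibitem{sjostrand} J.~Sj\"ostrand, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. {\bf 58}, 1 (1993).

\bibitem{jkp} A.~Joye, H.~Kunz and C.-E.~Pfister, Ann. Phys. {\bf 208},
299 (1991).

\bibitem{junker} W.~Junker, Rev. Math. Phys. {\bf 8}, 1091 (1996).

\bibitem{gw} C.~G\'erard and M.~Wrochna, Commun. Math. Phys. {\bf 325},
713 (2014) [arXiv:1209.2604].

\bibitem{bl} H.~J.~Brascamp and E.~H.~Lieb, J. Funct. Anal. {\bf 22},
366 (1976).

\bibitem{lr} E.~H.~Lieb and D.~W.~Robinson, Commun. Math. Phys.
{\bf 28}, 251 (1972).

\bibitem{psh} I.~Pr\'emont-Schwarz and J.~Hnybida, Phys. Rev. A
{\bf 81}, 062107 (2010).

\bibitem{lax} P.~D.~Lax, J. Math. Phys. {\bf 5}, 611 (1964).

\bibitem{collins} J.~Collins, A.~Perez, D.~Sudarsky, L.~Urrutia and
H.~Vucetich, Phys. Rev. Lett. {\bf 93}, 191301 (2004).

\bibitem{gw170817} B.~P.~Abbott {\it et al.}, Astrophys. J. Lett.
{\bf 848}, L13 (2017).

\bibitem{fermi} V.~Vasileiou {\it et al.}, Phys. Rev. D {\bf 87},
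122001 (2013).

\bibitem{rt} M.~Ruzhansky and V.~Turunen, \emph{Pseudo-Differential
Operators and Symmetries} (Birkh\"auser, 2010).

\end{thebibliography}
\end{document}
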